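\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\epsilon}{\varepsilon}

\title{The threshold bias of every spanning tree, and the time it takes to build one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a tree $T$ on $n$ vertices, consider the $(1:b)$ Maker-Breaker game on the edges of $K_n$ in which Maker's goal is a copy of $T$. We determine the threshold bias of this game for every tree, up to a factor $n^{o(1)}$. It equals $n^{1+o(1)}/\lambda(T)$, where $\lambda(T)$ is an explicit parameter that depends on the maximum degree of $T$ and on the number of balls needed to cover $T$. We also give a tree and a bias for which Maker wins but needs $n^{4/3-\epsilon}$ moves. This refutes the suggestion of Ferber, Hefetz and Krivelevich that $n+o(n)$ moves suffice whenever Maker can win.
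\end{abstract}

\section{Introduction}

A $(p:q)$ Maker-Breaker game is specified by a finite \emph{board} $X$ and a family ${\mathcal F}\subseteq 2^X$ of \emph{winning sets}. The players move alternately, starting with Breaker. In one move Maker takes $p$ free elements of the board and Breaker takes $q$. Maker wins if she comes to own a winning set, and otherwise Breaker wins.

Let $T$ be a tree on $n$ vertices. In the \emph{$T$-game} the board is $E(K_n)$ and the winning sets are the copies of $T$. Its \emph{threshold bias} $b(T)$ is the least positive integer $b$ for which Breaker wins the $(1:b)$ game. Ferber, Hefetz and Krivelevich~\cite{FHK} raised three questions.
\begin{description}
\item[$1.$] Against a given bias, which trees can Maker build?
\item[$2.$] Given the tree, how large is $b(T)$?
\item[$3.$] When Maker wins, how many moves does she need?
\end{description}
They proved that Maker wins in $n+o(n)$ moves if $\Delta(T)\le n^{\beta}$ and $b\le n^{\alpha}$, for fixed $\beta<0.05$ and $\alpha<0.005$. They also suggested that $n+o(n)$ moves suffice whenever she wins at all.

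Two upper bounds on $b(T)$ are classical. Breaker can isolate a vertex if $b\ge(1+\epsilon)n/\log n$~\cite{CE}, and he can keep all of Maker's degrees at $O(n/b)$. The first bound is tight for paths~\cite{K11}, and tight in order of magnitude for trees of bounded degree with a bare path of linear length~\cite{FKN}. For general trees, Johannsen, Krivelevich and Samotij~\cite{JKS} showed that Maker can build all trees of maximum degree $\Delta\ge\log n$ at once if $b\Delta\le cn^{1/3}/\log n$. Han and Yang~\cite{HY} relaxed this condition to $b\cdot\min\{\Delta\sqrt n,\Delta^{5\sqrt{\log n}}\}\le cn/\log n$. For $b=1$, Adamski et al.~\cite{AAB} reached $\Delta=cn/\log n$, and Clemens et al.~\cite{CFGHL} showed that trees of bounded degree take at most $n+1$ moves.

The random graph $G(n,p)$ typically contains $T$ once $np\ge n^{o(1)}\Delta(T)$~\cite{K10}. The usual comparison with $G(n,1/b)$ therefore predicts that $b(T)=n^{1+o(1)}/\Delta(T)$. The true answer also involves the metric structure of $T$. For $j\ge2$, let $\kappa_j(T)$ be the least $\kappa$ such that $V(T)$ can be covered by one ball of radius $j$ and $\kappa-1$ balls of radius $j-1$. Put
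$$
\lambda(T)=\max\left\{\Delta(T),\ \max_{j\ge2}\left(\frac{n}{\kappa_j(T)}\right)^{1/(j-1)}\right\}.
$$
Our first result answers the first two questions for all trees, up to a factor $n^{o(1)}$ in the bias.

\begin{theorem}\label{main}
Let $0<\epsilon<1$ and let $n$ be sufficiently large. The following hold in the $(1:b)$ game on $E(K_n)$, for every $b\ge1$.
\begin{description}
\item[$(i)$] If $T$ is a tree on $n$ vertices with $b\lambda(T)\ge n^{1+\epsilon}$, then Breaker wins the $T$-game.
\item[$(ii)$] Within $O(n^{2-\epsilon/3}/b)$ moves, Maker can build a single graph which contains every tree $T$ on $n$ vertices with $b\lambda(T)\le n^{1-\epsilon}$.
\end{description}
In particular, $b(T)=n^{1+o(1)}/\lambda(T)$, uniformly over all trees on $n$ vertices.
\end{theorem}

For example, fix $h\ge2$ and $0\le\alpha\le1/h$. Take a rooted tree of depth $h$ and maximum degree $O(n^{1/h})$, and attach a path of $\lceil n^\alpha\rceil$ vertices to its root, for a total of $n$ vertices. Call the result $T_{h,\alpha}$. Here $\kappa_h=\Theta(n^\alpha)$, and $\kappa_j=\Omega(n^{1-(j-1)/h})$ for $j<h$. Hence
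\begin{equation}\label{example}
\lambda(T_{h,\alpha})=\Theta\big(n^{(1-\alpha)/(h-1)}\big).
\end{equation}
Thus a vanishing fraction of the tree controls the exponent of $b(T)$. The random graph prediction does not depend on $\alpha$, and it is wrong by a power of $n$ whenever $\alpha<1/h$.

Our second result concerns the third question. It shows that the suggestion of~\cite{FHK} is false.

\begin{theorem}\label{slow}
Let $0<\eta<1/100$, let $n$ be sufficiently large, and let $T=T_{3,1/3}$ and $b=\lfloor n^{2/3-\eta}\rfloor$. Maker can win the $(1:b)$ $T$-game within $n^{4/3+\eta}$ moves, but she cannot win it within $n^{4/3-8\eta}$ moves.
\end{theorem}

The role of distances has two precursors. Balogh, Martin and Pluh\'ar~\cite{BMP} showed that a bias of order $n^{1-1/(j-1)}$ lets Breaker force the diameter of Maker's graph above $j$. Our Breaker strategies use the same idea of blocking short paths. In~\cite{JKS} it was shown that a strong expander may have too large a radius to contain a given tree. This is one reason why expansion alone cannot give part $(ii)$. Maker therefore also builds a layered random graph, in which a random embedding of a small part of $T$ gives almost every vertex many chances to become a leaf. The few exceptions are placed far from the centre of $T$, and $\kappa_j(T)$ measures the room available for them.

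Subsection~\ref{notation} fixes notation and Section~\ref{tools} collects our tools. The two parts of Theorem~\ref{main} are proved in Sections~\ref{breaker} and~\ref{maker}, and Theorem~\ref{slow} is proved in Section~\ref{delay}. Section~\ref{open} lists some open problems.

\subsection{Notation and terminology}\label{notation}

Logarithms are natural, $n$ is sufficiently large, and implicit constants depend only on $\epsilon$ and $\eta$. We write $f\lesssim g$ if $f\le g\log^Cn$ for some constant $C$, and $f\ll g$ if $f\le n^{-c}g$ for some constant $c>0$. An event holds \emph{whp} if its probability tends to $1$.

For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. The number of ordered adjacent pairs in $X\times Y$ is $e(X,Y)$. A graph is \emph{$m$-joined} if it has an edge between any two disjoint sets of $m$ vertices. The \emph{ball} of radius $j$ around $v$ is the set of vertices at distance at most $j$ from $v$. A path in a tree is \emph{bare} if its interior vertices have degree $2$. In a rooted tree, the \emph{depth} of a vertex is its distance from the root.

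The graphs of Maker and Breaker are $M$ and $B$, and $V=V(K_n)$. A player who needs fewer edges than a move allows claims arbitrary further edges, which never hurts.

\section{Auxiliary results}\label{tools}

We start with two standard facts about games.

\begin{theorem}[Beck~\cite{Beck}]\label{beck}
If $\sum_{A\in\mathcal F}(1+q)^{-|A|/p}<1/(1+q)$, then Breaker wins the $(p:q)$ game $(X,\mathcal F)$, whichever player starts.
\end{theorem}

\begin{lemma}[Fake moves; see~\cite{BeckBook,FHK}]\label{fake}
If Maker wins the $(1:q)$ game $(X,\mathcal F)$ and $q'<q$, then she wins the $(1:q')$ game within $1+|X|/(q+1)$ moves.
\end{lemma}

We use Chernoff's bounds in the following form. Let $\xi$ be a sum of random variables $\xi_i\in[0,a]$, and let $\mu=\sum\mu_i$. If the expectation of each $\xi_i$, given the earlier ones, is at most $\mu_i$, then $\Pr(\xi\ge x)\le2^{-x/a}$ for $x\ge6\mu$. If it is at least $\mu_i$, then $\Pr(\xi\le\mu/2)\le e^{-\mu/(8a)}$. So, except with probability $n^{-10}$, we have $\xi\lesssim\mu+a$ in the first case, and $\xi\ge\mu/2$ in the second case provided $a\ll\mu$.

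The next lemma is the usual estimate for the Box Game of~\cite{CE}.

\begin{lemma}\label{box}
At most $n$ vertices carry non-decreasing weights, initially zero. They are treated one at a time, always choosing an untreated vertex of largest weight. If the total weight grows by at most $q$ during each treatment, then every vertex has weight at most $q(2+\log n)$ when its treatment ends.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the first $k$ vertices treated. Let $a_i$ be the average weight of $x_i,\dots,x_k$ when the treatment of $x_i$ starts. Then $a_1=0$ and $a_{i+1}\le a_i+q/(k-i)$, so $a_k\le q(1+\log n)$. The treatment of $x_k$ adds at most $q$.
\end{proof}

\begin{lemma}[Krivelevich~\cite{K10}]\label{bare}
A tree with $v$ vertices and at most $k$ leaves has at least $v/(\ell+1)-(2k-2)$ vertex disjoint bare paths of length $\ell$.
\end{lemma}

\subsection{Embedding in expanders}

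In this subsection $j\ge2$, $K\ge2j+4$ and $m\le(K-1)^{j-1}$ are positive integers, and $g=2j+1$. A graph $F$ is \emph{constructible} from $R\subseteq V(F)$ if it arises from $F[R]$ by steps of two kinds:
\begin{itemize}
\item adding a new vertex joined to one existing vertex;
\item adding a path of length at least $g$, with new interior vertices, between two distinct existing vertices.
\end{itemize}
The following lemma is a form of the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}, with the removal of leaves used in~\cite{DKN,Mont}.

\begin{lemma}\label{extend}
Let $F$ be constructible from $R$, with $\Delta(F)\le K$. Let $G$ be $m$-joined, and let $W\subseteq V(G)$ have at least $|V(F)\setminus R|+3Km$ vertices. Suppose that $|N(X)\cap W|\ge K|X|$ for all $X\subseteq V(G)$ with $|X|\le m$. Then every embedding of $F[R]$ in $G-W$ extends to an embedding of $F$ in $G$ which maps $V(F)\setminus R$ into $W$.
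\end{lemma}

\begin{proof}
Each vertex of $W$ that we use is added as a \emph{child} of a vertex already in use. Let $U$ be the set of unused vertices of $W$, and let $c(x)$ be $K$ minus the current number of children of $x$. Let $\Gamma(X)$ be the set of vertices with a neighbor in $X$. The function
$$s(X)=|\Gamma(X)\cap U|-\sum_{x\in X}c(x)$$
is submodular. We keep $s(X)\ge0$ for all $|X|\le m$, which is true at the start. We will always have $|U|\ge3Km-2jm\ge(2K+4)m$. Hence, if $m\le|X|\le2m$, then $|\Gamma(X)\cap U|\ge|U|-3m>2Km$, and so $s(X)>0$.

Call $X$ \emph{tight} if $|X|\le m$ and $s(X)=0$. By submodularity and the last observation, a union of tight sets is tight and has fewer than $m$ vertices. Suppose that $v$ needs a child and that $c(v)\ge1$. Let $X^*$ be the union of all tight sets that avoid $v$. As $s(X^*\cup\{v\})\ge0$, the vertex $v$ has a neighbor $y\in U\setminus\Gamma(X^*)$. Making $y$ a child of $v$ lowers $s(X)$, by one, only if $y\in\Gamma(X)$ and $v\notin X$. No such $X$ is tight, so the invariant survives. Deleting a childless vertex of $W$ lowers no $s(X)$.

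It remains to add a path between two existing vertices, and we may assume that its length is exactly $g$. Give each end one child. From that child grow a tree with $m$ leaves, all at depth $j-1$. The two trees use at most $2jm$ vertices. An edge between their sets of leaves completes a path of length $g$. Finally delete the other vertices of the two trees, leaf by leaf.
\end{proof}

We also need a variant of the star matching lemma of~\cite{JKS}.

\begin{lemma}\label{stars}
Let $X,U$ be disjoint sets in an $m$-joined graph, and let $\ell:X\to\{1,\dots,K\}$ have sum $|U|$. Suppose that $|N(X')\cap U|\ge K|X'|$ and $|N(U')\cap X|\ge|U'|$ for all $X'\subseteq X$ and $U'\subseteq U$ of size at most $m$. Then $U$ can be partitioned into sets $U_x\subseteq N(x)$, $x\in X$, with $|U_x|=\ell(x)$.
\end{lemma}

\begin{proof}
By Hall's theorem it suffices to show that $\ell(N(U')\cap X)\ge|U'|$ for all $U'\subseteq U$. This is clear if $|U'|\le m$. Otherwise $X'=X\setminus N(U')$ has fewer than $m$ vertices, and
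$$|U'|\le|U|-|N(X')\cap U|\le|U|-\ell(X')=\ell(N(U')\cap X).\qedhere$$
\end{proof}

\subsection{A linking network}

Networks whose switches are made from long cycles were introduced to tree embedding by Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}. We use the following version. Recall that $g$ is odd.

\begin{lemma}\label{network}
For every $a\ge1$ there is a graph $\Lambda$ of maximum degree $3$, with $2^a$ pairwise non-adjacent \emph{inputs} and $2^a$ \emph{outputs}, which is constructible from its inputs and has the following property. For every bijection $\pi$ from the inputs to the outputs, $V(\Lambda)$ can be partitioned into paths of length $(2a-1)(g^2+g)$, one from each input $u$ to $\pi(u)$.
\end{lemma}

\begin{proof}
A \emph{switch} consists of a cycle $x_1y_1x_2y_2\cdots x_{2g}y_{2g}$, with indices modulo $2g$, and of a path of length $g$ from $y_i$ to $x_{i+2}$ for each $i\ne0,g$. Its entries are $x_2,x_{g+2}$ and its exits are $y_0,y_g$. The added paths and the edges $x_iy_i$ form two paths of length $g^2$, from $x_2$ to $y_0$ and from $x_{g+2}$ to $y_g$. The added paths and the edges $x_iy_{i-1}$ form two paths of length $g^2$, from $x_2$ to $y_g$ and from $x_{g+2}$ to $y_0$. Each pair of paths covers the switch.

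The Bene\v s network~\cite{Benes} realizes every permutation of $2^a$ wires by $2a-1$ columns of $2^{a-1}$ switches each. Use the switch above, and replace each wire entering a switch by a path of length $g$. The outputs are the exits of the last column. To construct a switch, grow one incoming path and one edge of the cycle vertex by vertex. Then add the rest of the cycle, the other incoming path and the paths of length $g$ by steps of the second kind.
\end{proof}

\subsection{Regular forests}

Let $T$ be a tree on $n$ vertices with root $r$. Fix $g$ and $\eta>0$, and let $H=2+g\lceil1/\eta\rceil$. A \emph{regular forest} in $T$ consists of disjoint nonempty \emph{levels} $P_1,\dots,P_h$, where $2\le h\le H$, such that:
\begin{itemize}
\item for $2\le s\le h$, every vertex of $P_{s-1}$ has its parent in $P_s$, and all vertices of $P_s$ have the same number $f_s$ of children in $P_{s-1}$;
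\item all vertices of $P_1$ have the same depth modulo $2H$.
\end{itemize}
The forest is \emph{rooted} if $P_h=\{r\}$. It is \emph{detached} if $h+g\le H$ and each vertex of $P_h$ starts a path of length $g$ towards $r$, called its \emph{stem}, with all stems vertex disjoint.

\begin{lemma}\label{regular}
For every nonempty $P\subseteq V(T)\setminus\{r\}$ there is a rooted or detached regular forest with $P_1\subseteq P$ and $|P_1|\ge n^{-2\eta}|P|$.
\end{lemma}

\begin{proof}
Choose $Q_1\subseteq P$, with $|Q_1|\ge|P|/(3H)$, in one of two ways. Either all its vertices have the same depth $h_0-1<H$, or they have depths at least $H$ which agree modulo $2H$. In the second case put $h_0=H$.

For $s=2,\dots,h_0$, classify the parents of $Q_{s-1}$ dyadically by their number of children in $Q_{s-1}$. This gives a set $Q_s$ of vertices, each with at least $f_s$ children in $Q_{s-1}$, such that $f_s|Q_s|\gtrsim|Q_{s-1}|$. Going down from $Q_{h_0}$, keep exactly $f_s$ such children of each kept vertex of $Q_s$. We obtain a regular forest with $|P_1|\gtrsim|P|$. In the first case it is rooted.

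In the second case $f_3\cdots f_H\le n$, so $f_{h+1}\cdots f_{h+g}\le n^\eta$ for some $2\le h\le H-g$. For every vertex of $P_{h+g}$ keep one descendant in $P_h$, together with all of its descendants in the forest. The first $h$ levels now form a detached forest, and $|P_1|$ has dropped by a factor of at most $n^\eta$.
\end{proof}

\section{Preventing a spanning tree}\label{breaker}

In this section we prove Theorem~\ref{main}$(i)$. Write $\lambda=\lambda(T)$ and $k=\lfloor b/4\rfloor$. Since $\lambda\le n$, we have $b\ge n^\epsilon$.

After each move of Maker, Breaker claims $k$ free edges at each end of her edge, or all free edges there if fewer remain. This ensures that $\Delta(M)\le1+n/(k+1)$. If $b>4n$, then $M$ is a matching and Breaker wins. So assume that $b\le4n$, and put $d=8n/b\ge2$. Then $\Delta(M)\le d\le8n^{-\epsilon}\lambda$, and Breaker wins if $\lambda=\Delta(T)$.

Otherwise $\lambda^{j-1}=n/\kappa$ for some $j\ge2$, where $\kappa=\kappa_j(T)$. As $\lambda\ge n^\epsilon/4$, the value of $j$ is bounded. Let $c=\lceil4/\epsilon\rceil$ and $s=cj\kappa+3$. Then
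\begin{equation}\label{sd}
sd^{j-1}=O(n^{1-\epsilon}).
\end{equation}
Partition $V$ into \emph{groups} of sizes between $s$ and $2s$. Breaker uses the remaining half of his bias for two tasks.

\textbf{Task 1:} No path of length between $2$ and $j$ in $M$ joins two vertices of one group.

When Maker claims an edge $e$, Breaker considers all pairs of disjoint paths $P,P'$ in $M$ which start in the same group, have total length at most $j-1$, and satisfy $e\in P$. Here $P'$ may be a single vertex. He claims the edge joining their far ends, if it is free. This achieves the task, since he claims the last edge of a forbidden path as soon as Maker owns all the others. There are at most $2ad^{a-1}$ choices for a path $P$ of length $a$, and then at most $2s\cdot2d^{j-1-a}$ choices for $P'$. By~\eqref{sd}, he needs at most $4j^2sd^{j-2}=O(n^{-\epsilon}b)\le k$ edges per move.

\textbf{Task 2:} No ball of radius $j-1$ in $M$ contains more than $cj$ vertices of one group.

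Consider the trees obtained from a single vertex by attaching $c$ paths in succession. Each path has length between $1$ and $j-1$ and meets the earlier tree only in its first vertex, and all the paths end in the same group. If the task fails, then $M$ contains such a tree. Indeed, start at the centre of the offending ball. At each step take a vertex of the group which is in the ball but not yet in the tree, and attach the last segment of a shortest path to it. Since $1/(1+k)\le d/n$, the sum in Theorem~\ref{beck} over these trees is at most
$$
n^2\left(\sum_{a=1}^{j-1}cj\cdot2s\cdot n^{a-1}(d/n)^a\right)^{c}=O(n^{2-\epsilon c})<\frac1{1+k}.
$$
So $k$ edges per move suffice for this task too.

Suppose that $M$ contains $T$. Then $V$ is covered by a ball of radius $j$ in $M$, around some vertex $x$, and by $\kappa-1$ balls of radius $j-1$. By Task 1, the first ball contains at most one vertex of the group of $x$ other than $x$ itself. By Task 2, the others contain at most $cj(\kappa-1)<s-2$ vertices of that group. This is a contradiction. \hfill$\Box$

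\section{Building a spanning tree}\label{maker}

In this section we prove Theorem~\ref{main}$(ii)$. We describe Maker's strategy, list the properties of the resulting graph, and then embed the trees in it. Let $\gamma=\epsilon/3$ and $\eta=\gamma/20$. We may assume that $b\le n^{1-3\gamma}$. Put
$$
K=\lceil n^{1-2\gamma}/b\rceil,\qquad D=\lceil n^\gamma K\rceil,\qquad m=\lceil n\log^2n/D\rceil .
$$
Define $j$ by $K^{j-1}<n\le K^j$. Since $n^\gamma\le K<n$, we have $2\le j\le1+1/\gamma$. Let $g=2j+1$ and $H=2+g\lceil1/\eta\rceil$, and let $w$ be a power of $2$ with $n^{1-2\eta}\le w<2n^{1-2\eta}$. Note that
$$
bD\le3n^{1-\gamma},\qquad Km\lesssim n^{1-\gamma}\ll w,\qquad m\ll n/K\le K^{j-1}.
$$
Every tree that we have to embed satisfies $\lambda(T)\le n^{-\gamma}K$.

Fix disjoint subsets $W_1,\dots,W_H,Y_1,\dots,Y_4$ of $V$, each of size $w$, and call them \emph{zones}. Put $W_0=V$. In a \emph{trial from $x$ into $W$}, Maker picks $y\in W$ uniformly at random. The trial \emph{succeeds} if $y\ne x$ and $xy\notin B$. In that case she claims $xy$, unless she already owns it.

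Maker plays randomly, as in~\cite{BL,FKN}. We show that she achieves her goal whp against any fixed strategy of Breaker. The game is finite and of perfect information, so she then has a deterministic winning strategy.

\medskip
\textbf{Maker's strategy:} The strategy has three stages.

\textbf{Stage 1:} In her odd moves Maker builds a graph with properties (P1) and (P2) below. In her even moves she treats the vertices one at a time, always choosing an untreated vertex of largest degree in $B$. To treat $x$, she makes $2D$ trials from $x$ into $W_s$ for each $1\le s\le H$ with $x\in W_{s-1}$.

\textbf{Stage 2:} For every $x\in V$ and every $j-1\le h\le H$, she makes $D$ trials from $x$ into $W_h$. A vertex is \emph{good} if its degree in $B$ at the end of this stage is less than $n^{1-\gamma/2}$.

\textbf{Stage 3:} She treats the good vertices one at a time, always choosing an untreated one whose degree in $B$ has grown most during this stage. To treat $x$, she makes $D$ trials from $x$ into $Y_4$.

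\begin{proposition*}
\end{proposition*}

\begin{lemma}\label{props}
The strategy takes $O(nD)$ moves, and whp Maker's graph $G$ has the following properties.
\begin{description}
\item[(P1)] $G$ is $m$-joined.
\item[(P2)] $|N(X)\cap W|\ge2K|X|$ for every zone $W$ and every $X\subseteq V$ with $|X|\le m$.
\item[(P3)] For $1\le s\le H$, every $x\in W_{s-1}$ has a set $O_s(x)\subseteq W_s$ of $D$ neighbors, such that {\rm(a)--(c)} hold. Here $p_{i,s}(u,\cdot)$, for $i\le s$ and $u\in W_i$, is the distribution on $W_s$ of the walk which starts at $u$ and takes uniformly random steps along $O_{i+1},\dots,O_s$.
\begin{description}
\item[(a)] For $s\ge2$, every $y\in W_s$ lies in at most $12D$ of the sets $O_s(x)$.
\item[(b)] For all $X\subseteq W_{s-1}$ and $Y\subseteq W_s$,
$$\sum_{x\in X}|O_s(x)\cap Y|\le12D|X||Y|/w+4(|X|+|Y|)\log n.$$
\item[(c)] $p_{i,s}(u,y)\lesssim D^{i-s}+1/w$ for all $i\le s$, $u\in W_i$ and $y\in W_s$.
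\end{description}
\item[(P4)] For every good $x$ there is a set $Z(x)$ of at most $n^{1-\eta}/D^{j-1}$ vertices, and for each $j-1\le h\le H$ there is a list $L_h(x)$ of $D$ entries, as follows. Each entry is a neighbor of $x$ in $W_h$ or is blank. For all $i\le h$, $u\in W_i$ and $z\in V\setminus Z(x)$,
$$
\sum_{y\in L_h(x)}p_{i,h}(u,y)\lesssim\frac Dw+D^{i-h},\qquad\sum_{y\in L_h(x)}p_{0,h}(z,y)\ge\frac D{4w},
$$
where blanks contribute zero.
\item[(P5)] Let $X$ be any set of at most $n^\eta$ good vertices, and let $Z(X)=\bigcup_{x\in X}Z(x)$. Then $G$ contains disjoint trees $S_z$, $z\in Z(X)$, where $S_z$ has root $z$, its other vertices lie in $Y_3$, and its leaves have depth $j-1$. Moreover, there is a nonempty set $C(X)\subseteq Y_4\setminus Z(X)$ of good vertices such that every vertex of $C(X)$ is adjacent to a leaf of every $S_z$, and every good vertex has at least $K$ neighbors in $C(X)$.
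\end{description}
\end{lemma}

We record that, by (P4), the sets in (P5) satisfy
\begin{equation}\label{Z}
|Z(X)|\le n/D^{j-1}\le n^{1-\gamma}/K^{j-1}\le n^{-\gamma}K.
\end{equation}

\subsection{Following Maker's strategy}

We prove Lemma~\ref{props} stage by stage.

\textbf{Stage 1:} For (P1) and (P2) it suffices that Maker claims an edge in each of the following sets. The first kind consists of all edges between two disjoint sets of size $m$. The second kind consists of all edges between $X$ and $W\setminus(X\cup Y)$, where $W$ is a zone, $1\le|X|\le m$, and $Y\subseteq W$ has size $2K|X|$. Against bias $b'=\lfloor n/D\rfloor$, the sum in Theorem~\ref{beck} is at most
$$
n^{2m}2^{-m^2D/n}+(H+4)\sum_{x\ge1}n^{3Kx}2^{-xwD/(2n)}=o(1),
$$
since $mD/n\ge\log^2n$ and $wD/n\gg K$. So she can meet all these sets against bias $b'$. Between two of her odd moves, $2b+1<b'$ edges are claimed. Regard them all as her opponent's. By Lemma~\ref{fake} she obtains (P1) and (P2) in $O(nD)$ moves. All the trials take $O(nD)$ moves as well.

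By Lemma~\ref{box}, a vertex has degree $O(bD\log n)\ll w$ in $B$ throughout its treatment. Also $D\ll w$. Hence every trial succeeds and gives a new vertex with conditional probability $1-o(1)$. So whp each batch of $2D$ trials gives $D$ distinct neighbors, which we take as $O_s(x)$.

The outcomes of all trials, successful or not, are independent and uniform. It is enough to prove (a)--(c) with all these outcomes in place of the sets $O_s(x)$. Part (a) is immediate from Chernoff's bound. In (b) the count has mean $2D|X||Y|/w$, so the inequality fails with probability at most $2^{-4(|X|+|Y|)\log n}$. A union bound over nonempty $X,Y$ gives (b). For (c), let $\tilde p_{i,s}(u,y)\ge p_{i,s}(u,y)$ be $D^{i-s}$ times the number of sequences of trials leading from $u\in W_i$ to $y\in W_s$. Condition on the trials into earlier zones. Then $\tilde p_{i,s}(u,y)$ has mean $2^{s-i}/w$ and is a sum of independent terms, each at most $\max_{y'}\tilde p_{i,s-1}(u,y')/D$. Now (c) follows by induction on $s$.

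\textbf{Stage 2:} Let $L_h(x)$ list the outcomes of the trials from $x$ into $W_h$, with a blank for each failure. The upper bound in (P4) follows from (c) and Chernoff's bound. Let $Q$ consist of $x$ and its neighbors in $B$ at the end of this stage, and put
$$Z(x)=\{z:\ p_{0,h}(z,Q\cap W_h)>1/2\text{ for some }j-1\le h\le H\}.$$

Fix $x,h,z$. Give a trial with outcome $y$ the credit $p_{0,h}(z,y)$ in two cases: if it succeeds, or if the set of outcomes that would fail at that moment has $p_{0,h}(z,\cdot)$-measure above $1/2$. Otherwise give it no credit. Each trial has conditional expected credit at least $1/(2w)$. Since $D^{h+1}\ge D^j\gg n$, we have $D/w\gg D^{-h}+1/w$. By (c) and Chernoff's bound, whp the total credit is at least $D/(4w)$ for all $x,h,z$. If $z\notin Z(x)$, then the second case never occurs. This proves the lower bound in (P4).

To bound $|Z(x)|$ for a good $x$, fix $h$ and let $Q_h=Q\cap W_h$. For $s=h,\dots,1$ let
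$$Q_{s-1}=\{u\in W_{s-1}:\ |O_s(u)\cap Q_s|\ge D/(2H)\}.$$
As long as $|Q_s|\ll w$, part (b) gives $|Q_{s-1}|\lesssim|Q_s|/D$. Hence $|Q_0|\lesssim n^{1-\gamma/2}/D^h$. A walk from $z\notin Q_0$ visits one of $Q_1,\dots,Q_h$ with probability at most $h/(2H)\le1/2$. Summing over $h$, we get $|Z(x)|\le n^{1-\eta}/D^{j-1}$.

\textbf{Stage 3:} Before this stage, fix the trees for every set $X$ as in (P5). We take each $S_z$ with exactly $m$ leaves and maximum degree at most $K$. They exist by Lemma~\ref{extend} with $W=Y_3\setminus Z(X)$, because of (P1), (P2), \eqref{Z} and $Km\ll w$.

Let $C(X)$ be the set of good vertices of $Y_4\setminus Z(X)$ that are adjacent to a leaf of every $S_z$. Breaker has $O(nDb)=O(n^{2-\gamma})$ edges, so only $O(n^{1-\gamma/2})$ vertices are not good. By (P1), each $S_z$ excludes fewer than $m$ vertices. Hence $|Y_4\setminus C(X)|\ll w$.

By Lemma~\ref{box}, a good vertex $x$ has degree $O(n^{1-\gamma/2})\ll w$ in $B$ throughout its treatment. So each trial from $x$ gives a new neighbor in $C(X)$ with conditional probability at least $1/2$. Thus $x$ gets $D/4\ge K$ such neighbors, except with probability $e^{-D/16}$. There are at most $n^{n^\eta+2}$ pairs $(x,X)$, and $D\ge n^{2\gamma}$. So (P5) holds whp. \hfill$\Box$

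\medskip
Since $nD=O(n^{2-\epsilon/3}/b)$, it remains to show that a graph $G$ with properties (P1)--(P5) contains every tree $T$ on $n$ vertices with $\lambda(T)\le n^{-\gamma}K$.

Root $T$ at a vertex $r$ such that all components of $T-r$ have at most $n/2$ vertices. Group these components into two classes, with vertex sets $V_1$ and $V_2$, each of size at least $(n-1)/3$. Call a vertex an \emph{anchor} if it has depth at least $2$ and has a descendant at distance $j-1$. The balls of radius $j-1$ around the anchors cover all vertices of depth greater than $j$. So there are at least $\kappa_j(T)-1$ anchors. Moreover,
$$\kappa_j(T)\ge n/\lambda(T)^{j-1}\ge n^{1+\gamma}/K^{j-1}>n^\gamma.$$
We may therefore name the classes so that
\begin{equation}\label{anchors}
V_2\text{ contains at least }n^{1+\gamma}/(3K^{j-1})\text{ anchors.}
\end{equation}
There are two cases.

\textbf{Case I:} $V_1$ contains fewer than $n^{1-\eta}$ leaves of $T$.

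\textbf{Case II:} $V_1$ contains at least $n^{1-\eta}$ leaves of $T$.

\subsection{Embedding the tree in Case I}

Take the network $\Lambda$ of Lemma~\ref{network} with $2w$ inputs. Its paths have length $\ell=O(\log n)$. Apply Lemma~\ref{bare} to $T[V_1\cup\{r\}]$, and discard the path through $r$ if there is one. This gives $2w$ disjoint bare paths of $T$, each of length $\ell+2+2g$. On the $i$th path let $a_i,b_i$ be the vertices at distance $g$ from the two ends.

Form a graph $F$ by deleting from $T$ the vertices strictly between $a_i$ and $b_i$, for every $i$, and then adding $\Lambda$ with the $b_i$ as its outputs. It has $n-2w$ vertices. Let $R$ be the independent set formed by the $a_i$ and the inputs. Then $F$ is constructible from $R$. Indeed, first construct $\Lambda$. Each component of $T$ minus the interiors of the chosen bare paths is joined to some of the $a_i,b_i$ by paths of length $g$. Grow it vertex by vertex along one of these paths, and then add the other paths.

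Map the $a_i$ onto $W_1\cup W_2$ and the inputs onto $W_3\cup W_4$. The set $V\setminus(W_1\cup\dots\cup W_4\cup Y_2)$ contains $Y_1$ and has $|V(F)\setminus R|+w$ vertices. By Lemma~\ref{extend}, we can embed the rest of $F$ in it. The set $U$ of unused vertices has size $2w$ and contains $Y_2$. By (P2) and Lemma~\ref{stars}, there are perfect matchings from $W_1\cup W_2$ to $U$ and from $U$ to $W_3\cup W_4$. They join each $a_i$ to its own input by a path of length $2$. Route that input to $b_i$ through $\Lambda$. This completes a copy of $T$.

\subsection{Embedding the tree in Case II}

The main step is to place some parents of leaves so that almost every vertex of $G$ can serve as one of their leaves.

\begin{lemma}\label{catch}
Let $P_1,\dots,P_t$ be the first $t$ levels of a regular forest in $T$, and let $N_s=|P_s|$. Assume that $n^{1-3\eta}/K\le N_1\le w$ and $N_t\ge n^\eta$. Let $Z\subseteq V$. Suppose that each $v\in P_t$ independently proposes a random $\phi(v)$, which is a vertex of $W_t$ or a blank, such that for all $i\le t$, $u\in W_i$ and $z\notin Z$,
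$$
\sum_v\mathbb E\,p_{i,t}(u,\phi(v))\lesssim\frac{N_t}w+D^{i-t},\qquad\sum_v\mathbb E\,p_{0,t}(z,\phi(v))\gtrsim\frac{N_t}w .
$$
Then some subforest of $T[P_1\cup\dots\cup P_t]$, with all its roots in $P_t$, embeds in $G$ as follows. Each root is mapped to a possible proposal of its own, and the vertices of $P_s$ are mapped into $W_s$. The image $A$ of the embedded part of $P_1$ satisfies $|N(U)\cap A|\ge|U|$ for all $U\subseteq V\setminus(Z\cup A)$ with $|U|\le m$.
\end{lemma}

\begin{proof}
We work downwards from level $t$. Let $A_s$ be the set of vertices proposed at level $s$. Assign each of them to one of its proposers, and discard the other vertices of $P_s$ with their descendants. Suppose that $s\ge2$ and that $v\in P_s$ is mapped to $y$. By (P3a), we can pad the list of all $x$ with $y\in O_s(x)$ with blanks to length $12D$. Each of the $f_s$ children of $v$ in $P_{s-1}$ independently proposes a uniformly random entry of this list.

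Let $\xi_s(i,u)$ be the sum of $p_{i,s}(u,y)$ over all proposals $y$ at level $s$, counted with multiplicity. We claim that whp, for all $i\le s$, $u\in W_i$ and $z\notin Z$,
\begin{equation}\label{ind}
\xi_s(i,u)\lesssim\frac{N_s}w+D^{i-s},\qquad\xi_s(0,z)\gtrsim\frac{N_s}w .
\end{equation}
Given the higher levels, $\xi_s(i,u)$ is a sum of independent terms, each $\lesssim D^{i-s}+1/w$ by (P3c). We have $N_s\ge n^\eta$ and $N_s\ge N_1/K^{s-1}\ge n^{1-3\eta+\gamma}/D^s$. Hence $N_s/w\gg D^{-s}+1/w$. By Chernoff's bounds, it is therefore enough to check~\eqref{ind} for the conditional expectations. For $s=t$ this is our hypothesis.

Assume~\eqref{ind} at level $s$. Taking $i=s$ shows that every vertex is proposed $\lesssim1$ times. It follows that
\begin{equation}\label{sets}
p_{i,s}(u,A_s)\lesssim\frac{N_s}w+D^{i-s},\qquad p_{0,s}(z,A_s)\gtrsim\frac{N_s}w .
\end{equation}
For $s\ge2$ and $i\le s-1$, the conditional expectation of $\xi_{s-1}(i,u)$ is
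$$
\frac{f_s}{12D}\sum_{y\in A_s}\ \sum_{x:\,y\in O_s(x)}p_{i,s-1}(u,x)=\frac{f_s}{12}\,p_{i,s}(u,A_s).
$$
Since $f_sN_s=N_{s-1}$ and $f_s\le D$, this proves the claim at level $s-1$.

Let $A=A_1$. By~\eqref{sets}, every $z\notin Z$ has $|O_1(z)\cap A|\gtrsim DN_1/w$. Suppose that $U$ is as in the statement and has fewer than $|U|$ neighbors in $A$. Then (P3b) gives
$$|U|\,DN_1/w\lesssim|U|\,(Dm/w+\log n),$$
and so $N_1\lesssim m$. This contradicts $N_1\ge n^{1-3\eta+\gamma}/D\gg m$.
\end{proof}

We now embed $T$ in four steps.

\textbf{Step 1: Placing parents of leaves.} As $\Delta(T)\le n^{-\gamma}K$, we can choose $\lceil n^{1-\eta}/K\rceil$ parents of leaves in $V_1$. Apply Lemma~\ref{regular} to them. It gives a regular forest $P_1,\dots,P_h$ with $n^{1-3\eta}/K\le N_1\le w$, where $N_s=|P_s|$. In particular $N_1\ge n^\eta$. Let $t$ be the largest index with $N_t\ge n^\eta$.

If $t=h$, then the forest is detached. Put $X=\emptyset$ and map $r$ to a vertex of $C(\emptyset)$. Let each vertex of $P_t$ propose a uniformly random vertex of $W_t$. The hypotheses of Lemma~\ref{catch} hold with $Z=Z(X)=\emptyset$.

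Suppose now that $t<h$. Then $t\ge j-1$, since otherwise
$$N_{t+1}\ge N_1/\Delta(T)^t\ge n^{1-3\eta+\gamma}/K^{j-1}>n^\eta.$$
The forest induced by $P_{t+1}\cup\dots\cup P_h\cup\{r\}$ has at most $Hn^\eta+1\ll K$ vertices. Embed it greedily in $C(\emptyset)$, using (P5). Let $X$ be the image of $P_{t+1}$. Let each $v\in P_t$ propose a uniformly random entry of $L_t(x)$, where $x$ is the image of its parent. We have $N_t\le n^\eta\Delta(T)\le D$. So by (P4) the hypotheses of Lemma~\ref{catch} hold with $Z=Z(X)$.

In both cases, embed the subforest given by Lemma~\ref{catch}, and let $A$ be as in that lemma.

\textbf{Step 2: Covering the exceptional vertices.} Apply Lemma~\ref{regular} to the anchors in $V_2$. By~\eqref{Z} and~\eqref{anchors}, the first level of the resulting forest $P'_1,\dots,P'_{h'}$ has at least $|Z|$ vertices. For every $z\in Z$ that is still unused, choose a different anchor $v_z\in P'_1$, and a downward path of length $j-1$ starting at $v_z$. The anchors in $P'_1$ have equal depths modulo $2H$. So these paths are pairwise disjoint, and they avoid the higher levels and the stems.

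The ancestors of the $v_z$ in $P'_2\cup\dots\cup P'_{h'}$ induce a forest with at most $H|Z|\ll K$ vertices. The only one of them that may already be embedded is $r$, and its image is good. Embed the others greedily at unused vertices of $C(X)$, using (P5).

Since anchors have depth at least $2$, the parent of $v_z$ is not $r$. So its image lies in $C(X)$ and is adjacent to a leaf of $S_z$. Map the path starting at $v_z$ onto the path of $S_z$ from that leaf to $z$. Now every vertex of $Z$ is used.

\textbf{Step 3: The remaining internal vertices.} Let $R$ be the set of embedded vertices, and let $T'$ be $T$ without its unembedded leaves. Every vertex of $R\setminus\{r\}$ has its parent in $R$, with the edge between them embedded, except for vertices in the top level of a detached forest. The stems of these exceptional vertices have pairwise disjoint interiors. The interiors avoid $R$, by the condition on depths modulo $2H$ and because $V_1\cap V_2=\emptyset$.

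Hence $T'$ is constructible from $R$. Repeatedly take a missing vertex of least depth. If it is interior to one of these stems, add the whole stem. Otherwise add the vertex alone.

Let $W$ consist of the vertices which lie neither in $Z$ nor in a zone other than $Y_1$. No vertex of $W$ is used. By (P2) and~\eqref{Z}, it has the expansion required in Lemma~\ref{extend}. Also
$$|W|\ge n-(H+4)w\ge n-n^{1-\eta}+3Km\ge|V(T')\setminus R|+3Km.$$
So the embedding extends to $T'$, with the new vertices in $W$.

\textbf{Step 4: The leaves.} Let $U$ be the set of unused vertices. It contains $Y_2\setminus Z$ and is disjoint from $Z$. Every vertex of $A$ is the image of the parent of an unembedded leaf, since no leaf in $V_1$ has been embedded. Apply Lemma~\ref{stars} to $U$ and the images of all parents of unembedded leaves. Its first hypothesis holds by (P2) and~\eqref{Z}, and its second holds by Lemma~\ref{catch}. This embeds the remaining leaves and completes the proof of Theorem~\ref{main}. \hfill$\Box$

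\section{Delaying Maker's win}\label{delay}

In this section we prove Theorem~\ref{slow}. By~\eqref{example} we have $\lambda(T)=O(n^{1/3})$. So Theorem~\ref{main}$(ii)$, with $\epsilon=\eta/2$, shows that Maker wins within $n^{4/3+\eta}$ moves.

The ball of radius $3$ around the root of $T$ misses at most $\lceil n^{1/3}\rceil$ vertices. We show that Breaker can make every ball of radius $3$ in $M$ miss more vertices than that, during the first $t=n^{4/3-8\eta}$ rounds. Here a \emph{round} is a move of Maker followed by Breaker's reply. We consider only these rounds, so $M$ has at most $t$ edges. Degrees, neighborhoods and distances refer to $M$. Put
$$
k=\lfloor b/10\rfloor,\quad d=11n/b,\quad\tau=n^{2/3-2\eta},\quad\mu=2\lceil n^{1/3}\rceil,\quad\rho=\lfloor k/\mu\rfloor .
$$
For a vertex $r$ let $\sigma(r)=\sum_{u\in N(r)}d_M(u)$. To \emph{close} a vertex means to claim all free edges at it.

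\medskip
\textbf{Breaker's strategy:} In each round Breaker applies four rules.
\begin{description}
\item[(1)] At each end $x$ of Maker's last edge, he claims $k$ free edges $xy$ with $d_M(y)$ as large as possible, or all free edges at $x$ if fewer remain.
\item[(2)] He uses $k$ edges to ensure that $e_M(X,Y)\lesssim|X||Y|/b+|X|+|Y|$ for all $X,Y\subseteq V$.
\item[(3)] He uses $k$ edges to \emph{serve} vertices, one at a time. If no service is in progress and some unserved vertex has $\sigma\ge\tau$, he starts serving an unserved vertex $r$ with largest $\sigma(r)$. The service has three parts.
\begin{description}
\item[(a)] He closes $r$. From then on $N(r)$ does not change.
\item[(b)] He closes every $u\in N(r)$ that is adjacent to at least $\rho$ previously served vertices.
\item[(c)] He chooses a set $Z_r$ of $\mu$ \emph{witnesses}. They have degree at most $4t/n$, are at distance greater than $3$ from $r$ and greater than $2$ from each other, and are not witnesses of an earlier vertex. The \emph{initial threats} of $z\in Z_r$ are the edges, free at this moment, which join $z$ to the ball of radius $2$ around $r$ or join $N(z)$ to $N(r)$. He claims all initial threats that Maker does not take first.
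\end{description}
\item[(4)] Let $xy$ be Maker's last edge, taken in either order, and let $r$ be any vertex whose witnesses were chosen before she claimed it. If $x\in Z_r$, he claims all free edges from $y$ to $N(r)$. If $x\in N(r)$, he claims all free edges from $y$ to $Z_r$.
\end{description}

Rule (1) ensures that $\Delta(M)\le d$. By part (b), a vertex incident with a free edge is adjacent to at most $\rho$ vertices that have witnesses. So rule (4) needs at most $2d+2\rho\mu\le3k$ edges, and the four rules together need at most $7k\le b$.

To see that rule (2) can be followed, apply Theorem~\ref{beck}. For nonempty $X,Y$, take as winning sets all sets of
$$q=\lceil8|X||Y|/k+4(|X|+|Y|)\log n\rceil$$
edges with one end in $X$ and the other in $Y$. Their contribution to the sum is at most $\binom{|X||Y|}qk^{-q}\le e^{-q}$. The total over all $X,Y$ is $O(n^{-6})$, as required.

The next lemma uses only rules (1) and (2).

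\begin{lemma}\label{window}
In any interval of $\ell$ rounds, the number of vertices whose value of $\sigma$ grows by at least $\tau$ is $\lesssim\ell/\tau$.
\end{lemma}

\begin{proof}
Let $d_0(u)$ be the degree of $u$ at the start of the interval, and let $a(u)$ be its increase during the interval. Let $y_1,y_2,\dots$ be the new neighbors of $r$, in order. The growth of $\sigma(r)$ equals
$$\sum_id_0(y_i)+\sum_{u\in N(r)}a(u),$$
where $N(r)$ is taken at the end of the interval.

For $i\ge2$, the edge $ry_i$ was still free after Breaker answered $ry_{i-1}$. So $d_0(y_i)$ is at most the average final degree of the $k$ vertices that he joined to $r$ by rule (1) in that answer. These sets of $k$ vertices are disjoint. Hence $\sum_id_0(y_i)\le d+2t/k\ll\tau$.

Let $R$ be the set of vertices $r$ with $\sum_{u\in N(r)}a(u)\ge\tau/2$. It suffices to bound $|R|$. Let $A_i=\{u:2^i\le a(u)<2^{i+1}\}$. Then $2^i|A_i|\le2\ell$, and $A_i$ is empty if $2^i>d$. By rule (2),
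$$
|R|\tau/2\le\sum_i2^{i+1}e_M(R,A_i)\lesssim|R|\,\ell/b+|R|\,d+\ell .
$$
Since $\ell/b\le t/b\ll\tau$ and $d\ll\tau$, we get $|R|\lesssim\ell/\tau$.
\end{proof}

By Lemma~\ref{window}, the total number $N$ of served vertices satisfies $N\lesssim t/\tau=n^{2/3-6\eta}$. Let $U$ be the set of all vertices closed in part (b). Rule (2) gives $\rho|U|\lesssim|U|N/b+|U|+N$, so $|U|\lesssim N/\rho\lesssim n^{1/3-5\eta}$. Closing a vertex takes $O(n/b)$ rounds. Hence the total number $E$ of rounds spent on part (b), over all services, satisfies
$$E\lesssim n^{2/3-4\eta}\ll\tau.$$

\begin{lemma}\label{service}
Breaker can follow rule {\rm(3)}, and part {\rm(c)} of each service lasts $o(\mu)$ rounds. Every vertex has $\sigma<5\tau$ until its service is complete.
\end{lemma}

\begin{proof}
Consider the game up to the first moment, if any, at which the last assertion fails. Until then witnesses can be chosen greedily. Indeed, at most $n/2$ vertices have degree above $4t/n$. The ball of radius $3$ around $r$ has $O(\tau d)=o(n)$ vertices. There are at most $N\mu=o(n)$ earlier witnesses. Finally, $O(\mu dt/n)=o(n)$ vertices are within distance $2$ of the witnesses already chosen for $r$.

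The witnesses of $r$ have $O(\mu(\tau+dt/n))=O(\mu\tau)$ initial threats. So part (c) lasts $O(\mu\tau/b)=o(\mu)$ rounds. Thus parts (a) and (c) together last at most $S$ rounds, for some $S=O(n^{1/3+\eta})$.

Call an interval of rounds \emph{$i$-busy} if, after each of Maker's moves in it, some vertex whose service is not complete has $\sigma\ge i\tau$. Let $\ell_i$ be the largest length of an $i$-busy interval. Let $i\ge2$. Throughout an $i$-busy interval Breaker is serving, and every service that starts in it is of a vertex with $\sigma\ge i\tau$. Such a vertex had $\sigma<(i-1)\tau$ just before the maximal $(i-1)$-busy interval containing ours began. By Lemma~\ref{window}, there are $\lesssim\ell_{i-1}/\tau$ such vertices. Since $S/\tau\ll n^{-1/4}$, we obtain
$$\ell_i\le E+S+n^{-1/4}\ell_{i-1}.$$
As $\ell_1\le t$, it follows that $\ell_4=O(E+S+n^{7/12})\ll\tau$.

A vertex which reaches $\sigma\ge5\tau$ before its service is complete gains at least $\tau$ during a $4$-busy interval. By Lemma~\ref{window}, the number of vertices that do so in this interval is $\lesssim\ell_4/\tau$, which is less than $1$. So the last assertion never fails.
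\end{proof}

If the service of $r$ is not complete, or has not begun, then the ball of radius $3$ around $r$ has $O(\tau d)=o(n)$ vertices. So suppose that it is complete. Call an edge of $M$ \emph{new} if it was claimed after $Z_r$ was chosen. No new edge meets $r$.

Suppose that $z\in Z_r$ is now within distance $3$ of $r$, along a path $ruz$ or $ruyz$. In the first case $uz$ is an initial threat of $z$. In the second case $uy$ and $yz$ are not both new, by rule (4). They are not both old either, so the new one is an initial threat of $z$. In both cases Maker has claimed an initial threat of $z$.

She can claim such edges only during part (c) of the service of $r$, which lasts $o(\mu)$ rounds. The witnesses had disjoint closed neighborhoods when they were chosen, so each edge is an initial threat of at most two of them. Hence $(1-o(1))\mu>\lceil n^{1/3}\rceil$ witnesses remain at distance greater than $3$ from $r$. Therefore $M$ contains no copy of $T$ during the first $t$ rounds. \hfill$\Box$

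\section{Concluding remarks and open problems}\label{open}

\begin{description}
\item[The error term.] Theorem~\ref{main} determines $b(T)$ only up to a factor $n^{o(1)}$. In our proof the loss comes mainly from Lemma~\ref{regular} and from keeping the number of zones bounded. Some loss is necessary, since $\lambda(T)=O(1)$ for a path, whose threshold bias is of order $n/\log n$.
\begin{problem}
Is $b(T)$ within a polylogarithmic factor of $n/\lambda(T)$ for every tree $T$?
\end{problem}

\item[The duration of the game.] The strategy of Section~\ref{maker} gives every vertex polynomially many edges before the tree is placed. By Theorem~\ref{slow}, Maker sometimes cannot avoid claiming this many edges. On the other hand, $n+o(n)$ moves suffice in the range treated in~\cite{FHK}. So fast wins have a threshold of their own.
\begin{problem}
For every tree $T$, determine up to a factor $n^{o(1)}$ the largest bias against which Maker can build $T$ in $n+o(n)$ moves.
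\end{problem}
\end{description}

\end{document}
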